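# A short proof of the exact Nordhaus–Gaddum bound for the spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevanović conjectured, and Cheng and Weng proved, that among graphs of order $n$ the sum of the spectral radii of a graph and its complement is maximized by a complete split graph with about $n/3$ dominating vertices. We give a short, self-contained proof for every $n$, including the determination of all extremal graphs. It compares an upper and a lower bound for a single quantity built from the Perron vectors of the graph and its complement.

## 1. Introduction

Graphs are finite and simple. We write $\rho(G)$ for the largest adjacency eigenvalue of $G$, and $\overline G$ for the complement of $G$. A vertex is *dominating* if it is adjacent to all other vertices. The *complete split graph* $K_q\vee\overline{K_{n-q}}$ consists of $q$ dominating vertices and an independent set of size $n-q$.

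**Theorem** (Cheng and Weng [3]). *Let $G$ be a graph of order $n\ge1$, and let $q=\lfloor n/3\rfloor$. Then*
$$
\rho(G)+\rho(\overline G)\le \frac{2n-3-q+\sqrt{(q-1)^2+4q(n-q)}}{2}.
$$
*Equality holds if and only if $G$ or $\overline G$ is isomorphic to $K_q\vee\overline{K_{n-q}}$ or, when $n\equiv2\pmod 3$, to $K_{q+1}\vee\overline{K_{n-q-1}}$.*

### Previous results

Nikiforov [6] conjectured that $\rho(G)+\rho(\overline G)\le 4n/3+O(1)$, and Stevanović conjectured the exact maximum [7, 2]. Csikvári [4] reduced the problem to threshold graphs and proved the bound $\frac{1+\sqrt3}{2}n-1$. Terpai [8] proved the bound $4n/3-1$ by analytic methods, and Liu [5] proved the exact conjecture for sufficiently large $n$.

To our knowledge, the only previous proof for all $n$ is that of Cheng and Weng [3]. It starts from Csikvári's reduction, applies row-sum bounds for the spectral radius, and transforms nonsymmetric staircase matrices while tracking six parameters. It then treats six cases, using estimates for a quartic polynomial and, in the last case, the characteristic polynomial of a $6\times6$ matrix.

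Recently Agarwal et al. [1] found a short Perron-vector proof of Terpai's bound $4n/3-1$. Their argument does not give the exact maximum or the extremal simple graphs.

### What is new

Our contribution is a short proof of the full Theorem. We begin with the simple-graph form of the inequality in [1], but we keep its error term $D$ exactly (Lemma 1). The new step is to bound $D$ from both sides in terms of the fractional part $\theta$ of $\rho(\overline G)$.

- Comparing an extremal graph with two consecutive complete split graphs bounds $D$ above by a multiple of $\theta(1-\theta)$.
- A dominating vertex, together with the variance of an integer-valued random variable, bounds $D$ below by a multiple of $\theta(1-\theta)$.

The two bounds are compatible only if $\theta=D=0$, and this forces a complete split graph. The argument is the same for all $n\ge3$. The residue of $n$ modulo $3$ enters only when we list the integers $q$ with $n-2\le 3q\le n+1$.

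We use two standard facts about a graph $G$ with adjacency matrix $A$.

- **Perron–Frobenius.** The eigenvalue $\rho(G)$ has a nonnegative eigenvector. If $G$ is connected, every such eigenvector is positive.
- **Rayleigh's principle.** Every unit vector $u$ satisfies $u^{T}Au\le\rho(G)$, with equality only if $u$ is an eigenvector. In particular, passing to a subgraph does not increase $\rho$.

No result from the papers cited above is assumed.

## 2. An identity

Let $G$ be a graph on $\{1,\dots,n\}$. Let $A$ and $B$ be the adjacency matrices of $G$ and $\overline G$, so that $A+B+I$ is the all-ones matrix $J$. Put
$$
\lambda=\rho(G),\qquad \mu=\rho(\overline G),\qquad s=s(G)=\lambda+\mu+1 .
$$
Choose nonnegative vectors $x,y$ with
$$
Ax=\lambda x,\qquad By=\mu y,\qquad \sum_i x_i=\lambda+1,\qquad \sum_i y_i=\mu+1 .
$$
Write $\mathbf 1$ for the all-ones vector. Applying $A+B+I=J$ to $x$ and to $y$ gives
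$$
Bx=(\lambda+1)(\mathbf 1-x),\qquad Ay=(\mu+1)(\mathbf 1-y). \tag{1}
$$
The left sides are nonnegative, so all entries of $x$ and $y$ lie in $[0,1]$. Hence
$$
D:=\sum_i(1-x_i)(1-y_i)\ \ge\ 0 .
$$
For an integer $m$, define the quadratic polynomial
$$
f_m(t)=t(t-n)-m(t-m-1)=t^2-(n+m)t+m(m+1).
$$

**Lemma 1.** *For every graph $G$ and every integer $m$,*
$$
f_m(s)=(\lambda-m)(\mu-m)-sD .
$$

*Proof.* We have
$$
s\,x^Ty=x^T(A+B+I)y=x^TJy=(\lambda+1)(\mu+1)=\lambda\mu+s .
$$
Therefore $D=n-(s+1)+x^Ty=n-s+\lambda\mu/s$, that is,
$$
s(s-n)=\lambda\mu-sD .
$$
Now subtract $m(s-m-1)=m(\lambda+\mu)-m^2$ from both sides. ∎

*Remark.* Discarding $D$ gives $s(s-n)\le\lambda\mu<s^2/4$, so $s<4n/3$. This is essentially the proof of Terpai's bound in [1]. The inequality $s(s-n)\le\lambda\mu$ alone cannot give the Theorem. For example, when $n=3k+2$ the maximum of $\lambda+\mu$ is $4k+1$, but the inequality allows $\lambda=\mu$ to be slightly larger than $2k+\frac12$.

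For $0\le m\le n-1$, let
$$
H_m=K_{n-m-1}\vee\overline{K_{m+1}},\qquad s_m=s(H_m).
$$
The complement of $H_m$ is a clique of order $m+1$ together with isolated vertices. So for $G=H_m$ we have $\mu=m$, and we may take $y$ to be the indicator vector of that clique. Each vertex $i$ outside the clique has $(Bx)_i=0$, and thus $x_i=1$ by (1). Hence $D=0$, and Lemma 1 gives $f_m(s_m)=0$. Since $s_m\ge m+1$ and the roots of $f_m$ have product $m(m+1)$,
$$
s_m\text{ is the larger root of }f_m,\text{ and the other root is at most }m. \tag{2}
$$

Call $G$ *extremal* if it maximizes $s$ among graphs of order $n$. An extremal graph has $s\ge s_m$, and so $f_m(s)\ge0$ by (2). By Lemma 1, every extremal graph therefore satisfies
$$
0\le sD\le(\lambda-m)(\mu-m)\qquad\text{for all } m\in\{0,1,\dots,n-1\}. \tag{3}
$$

## 3. A lower bound for $D$

The next lemma is a weak form of Csikvári's reduction [4]. We prove it by the standard argument of adding or deleting one edge, which is also used in [5].

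**Lemma 2.** *A connected extremal graph $G$ of order $n\ge3$ has a dominating vertex.*

*Proof.* Let $u=x/\|x\|_2$ and $v=y/\|y\|_2$. The vector $u$ is positive, so we may put $r_i=v_i/u_i\ge0$.

Fix distinct vertices $i,j$. Form $G'$ by adding the edge $ij$ if it is absent and deleting it if it is present. Let $A'$ and $B'$ be the adjacency matrices of $G'$ and $\overline{G'}$. The vector $A'u-\lambda u$ has exactly two nonzero entries, so it is not a multiple of $u$, which has $n\ge3$. Thus $u$ is not an eigenvector of $A'$. By Rayleigh's principle and extremality,
$$
u^TA'u+v^TB'v<\rho(G')+\rho(\overline{G'})\le\lambda+\mu=u^TAu+v^TBv .
$$
The leftmost expression minus the rightmost equals $2(u_iu_j-v_iv_j)$ if the edge was added, and $2(v_iv_j-u_iu_j)$ if it was deleted. Consequently,
$$
ij\in E(G)\iff r_ir_j<1 .
$$
Choose $p$ with $r_p$ minimal. Every vertex $j\ne p$ has some neighbour $k$, so $r_pr_j\le r_kr_j<1$. Hence $p$ is dominating. ∎

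**Lemma 3.** *Suppose that $G$ has a dominating vertex, and let $\theta=\mu-\lfloor\mu\rfloor$. Then*
$$
\lambda(\lambda+1)D\ \ge\ \mu\,\theta(1-\theta).
$$

*Proof.* Let $p$ be a dominating vertex. It is isolated in $\overline G$, so $x_p=1$ by (1). Hence every $j\ne p$ satisfies
$$
\lambda x_j=(Ax)_j\ge x_p=1\ge y_j .
$$
Column $p$ of $B$ is zero, so $\lambda Bx\ge By$ entrywise. By (1), this says that
$$
\lambda(\lambda+1)(1-x_i)\ge\mu y_i\qquad\text{for all } i .
$$
Multiplying by $1-y_i$ and summing over $i$, we obtain
$$
\lambda(\lambda+1)D\ge\mu\sum_i y_i(1-y_i).
$$

It remains to show that $\sum_i y_i(1-y_i)\ge\theta(1-\theta)$. This is the familiar lower bound on the variance of an integer-valued random variable. Let $Y_1,\dots,Y_n$ be independent $\{0,1\}$-valued random variables with means $y_1,\dots,y_n$, and put $Z=\sum_iY_i-\lfloor\mu\rfloor-1$. Then $Z$ is integer-valued and has mean $\theta$, so
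$$
0\le \mathbb E\,[Z(Z-1)]=\operatorname{Var}Z+\theta^2-\theta=\sum_i y_i(1-y_i)-\theta(1-\theta).
$$
This proves the lemma. ∎

## 4. Proof of the Theorem

For $n\le2$, every graph is complete or edgeless, and the statement is immediate. Let $n\ge3$ and let $G$ be extremal. One of $G$ and $\overline G$ is connected, and $s(G)=s(\overline G)$, so we may assume that $G$ is connected. By Lemma 2, $G$ has a dominating vertex. This vertex is isolated in $\overline G$, so $\mu\le n-2$.

Write $\mu=m+\theta$, where $m=\lfloor\mu\rfloor\le n-2$ and $0\le\theta<1$.

**Step 1: $\theta=0$ and $D=0$.** Applying (3) to $m$ and to $m+1$ gives
$$
0\le sD\le\theta(\lambda-m),\qquad 0\le sD\le(1-\theta)(m+1-\lambda). \tag{4}
$$
In particular, $\lambda\le m+1$. Adding the two upper bounds with weights $1-\theta$ and $\theta$ gives
$$
sD\le\theta(1-\theta).
$$
Together with Lemma 3, this yields
$$
s\mu\,\theta(1-\theta)\le\lambda(\lambda+1)\,sD\le\lambda(\lambda+1)\,\theta(1-\theta).
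$$

Suppose that $\theta>0$. Then $s\mu\le\lambda(\lambda+1)$, which rearranges to
$$
\mu^2\le(\lambda-\mu)(\lambda+1). \tag{5}
$$
Since $\lambda-\mu<1$ and $\lambda+1\le m+2$, we get $m^2<m+2$. So $m\le1$, and hence $\lambda\le2$ and $\mu<2$. Now (5) gives $\mu^2\le3(2-\mu)$. This forces $\mu<\sqrt2$, because $2+3\sqrt2>6$.

The path on three vertices has spectral radius $\sqrt2$, so it is not a subgraph of $\overline G$. Thus every component of $\overline G$ is $K_1$ or $K_2$, and $\mu\in\{0,1\}$. This contradicts $\theta>0$.

Therefore $\theta=0$, and (4) gives $D=0$.

**Step 2: $G\cong H_m$.** Let $C$ be the set of non-isolated vertices of $\overline G$, and let $i\in C$. Since $x$ is positive, $(Bx)_i>0$, so $x_i<1$ by (1). As $D=0$, it follows that $y_i=1$. Then $(Ay)_i=0$ by (1). Since $y$ equals $1$ on all of $C$, no two vertices of $C$ are adjacent in $G$.

So $\overline G$ is a clique together with isolated vertices, and its spectral radius is $m$. That is, $G\cong H_m$. (If $C$ is empty, then $G=K_n=H_0$.)

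**Step 3: the value of $m$.** Since $f_1(n)=2-n<0$, we have $s_1>n=s_0$. Hence $m\ge1$. Applying (3) to $m-1$ and to $m+1$, with $\mu=m$, gives $m-1\le\lambda\le m+1$. Equivalently, $2m\le s_m\le2m+2$. By (2),
$$
f_m(2m)=m(3m-2n+1)\le0,\qquad f_m(2m+2)=(m+1)(3m-2n+4)\ge0. \tag{6}
$$
Thus $2n-4\le3m\le2n-1$. In other words, the number $n-m-1$ of dominating vertices of $H_m$ satisfies
$$
n-2\le3(n-m-1)\le n+1 .
$$

If $n\not\equiv2\pmod3$, the only solution is $n-m-1=q$. Since an extremal graph exists, the extremal graphs are exactly $K_q\vee\overline{K_{n-q}}$ and its complement.

If $n=3q+2$, the solutions are $n-m-1=q$ and $n-m-1=q+1$, that is, $m=2q+1$ and $m=2q$. The factorizations in (6) give $f_{2q+1}(4q+2)=f_{2q}(4q+2)=0$. Hence $s_{2q+1}=s_{2q}=4q+2$ by (2). So the extremal graphs are exactly these two complete split graphs and their complements.

In either case the maximum of $\rho(G)+\rho(\overline G)$ is $s_m-1$ with $m=n-q-1$. By (2), it equals
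$$
\frac{n+m-2+\sqrt{(n+m)^2-4m(m+1)}}{2}=\frac{2n-3-q+\sqrt{(q-1)^2+4q(n-q)}}{2}.
$$
This completes the proof. ∎
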